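\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title{Sperner's problem for the Fibonacci cube\\ via weighted shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q(P_n)$ be the family of independent sets of the $n$-vertex path. Falgas-Ravry proved that no antichain in $Q(P_n)$ exceeds a largest layer in size by more than a constant factor. We give a short proof by weighted double counting, which needs no estimate on the size of any layer. It shows that some largest antichain lies in two consecutive layers, so the constant may be taken to be $2$. A few more lines give the factor $1+O(1/n)$.
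\end{abstract}

\section{Introduction}

\subsection{The Fibonacci cube: definition and background}
Let $G$ be a graph with vertex set $[n]=\{1,\ldots,n\}$.
\begin{definition}
We write $Q(G)$ for the family of independent sets of $G$. Its members of size $r$ form the \emph{layer} $Q^{(r)}(G)$.
\end{definition}
Our subject is the case where $G$ is the path $P_n$, so that a set is independent when it contains no two consecutive integers. The family $Q(P_n)$ is called the \emph{Fibonacci cube}; Hsu~\cite{Hsu} studied it as an interconnection network. One may ask which theorems of extremal set theory remain true in it. For instance, Talbot~\cite{Talbot} established an Erd\H{o}s--Ko--Rado theorem for the closely related family $Q(C_n)$, where $C_n$ is the $n$-vertex cycle.

\subsection{Antichains in the Fibonacci cube}
\begin{definition}
An \emph{antichain} is a family of sets none of which contains another. The \emph{width} $s(G)$ is the largest size of an antichain in $Q(G)$.
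\end{definition}
Every layer is an antichain, and Sperner~\cite{Sperner} showed that when $G$ has no edges the width is attained by a layer. The problem of determining $s(P_n)$ was raised by Cohen, Fachini and K\"orner~\cite{CFK}, who obtained the bound $s(P_n)\le |Q(P_{n-1})|$. Falgas-Ravry~\cite{FR} proposed the following answer and verified it for $n\le 10$. His corresponding conjecture for cycles is also recorded in~\cite[Section~4.4]{IML}.
\begin{conjecture}[Falgas-Ravry]\label{conj}
For every $n\ge1$ we have $s(P_n)=\max_r |Q^{(r)}(P_n)|$.
\end{conjecture}
The main theorem of~\cite{FR} confirms the order of magnitude.
\begin{theorem}[Falgas-Ravry]\label{thm:FR}
There is an absolute constant $C$ such that, for every $n\ge 1$,
\[ s(P_n)\le C\max_r |Q^{(r)}(P_n)|. \]
\end{theorem}
The proof in~\cite{FR}, which is the only one we know of, follows Sperner in pushing an antichain through the layers by taking shadows. Sets of equal size can have very different numbers of one-element extensions, so the usual double counting does not prevent the antichain from shrinking. To control the loss, that proof derives Gaussian estimates for both the size of a set and its number of extensions. It then cuts $Q(P_n)$ into blocks, covers each block by overlapping trapeziums, and sums the losses over the pieces.

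\subsection{Results and structure of the paper}
We also take shadows, but we put weights into the double counting. With the right weights there is no loss to control until just two layers remain.
\begin{theorem}\label{thm:main}
For every $n\ge1$, some antichain of maximum size in $Q(P_n)$ is contained in two consecutive layers. In particular,
\[ s(P_n)\le 2\max_r |Q^{(r)}(P_n)|. \]
\end{theorem}
The closest earlier argument is the unweighted one in~\cite[Section~4.2]{FR}, which moves an antichain into the layers with $(n-1)/4<r<(n+2)/3$. The idea of compensating for uneven degrees by a bias is suggested, in terms of random chains and without a construction, in~\cite[Section~6.1]{FR}. Edge weightings whose net flow at an element is an affine function of its rank appear in the theory of rank-compressed posets (see Engel~\cite{Engel}); ours has this property up to a bounded error. Our contribution is the explicit weighting and its use here. The proof relies on no outside result.

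Section~\ref{sec:prelim} defines the weights and recalls the double counting, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:FR}. The later sections contain by-products. In Section~\ref{sec:cases} we obtain the factor $1+18/n$, and Conjecture~\ref{conj} for a set of $n$ of positive density. Section~\ref{sec:cycles} treats cycles, and Section~\ref{sec:remarks} discusses the limits of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaps and weights}
Let $\varphi=(1+\sqrt5)/2$ and $\kappa=\varphi+2=3.618\ldots$. For integers $\ell\ge1$ put
\[ w(\ell)=1-(1-\varphi)^{\ell}. \]
The first four values are $\varphi$, $\varphi-1$, $2\varphi-2$ and $3\varphi-4$.

\begin{lemma}\label{lem:w}
For all positive integers $\ell,a,b$,
\begin{enumerate}[(i)]
\item $\sum_{1\le j\le \ell-2} w(j)=w(\ell)+\ell-1-\varphi$;
\item $\varphi-1\le w(\ell)\le\varphi$;
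\item $0\le w(a)+w(b)-w(a+b+1)\le 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both sides of (i) vanish for $\ell=1,2$. As $1-\varphi$ is a root of $x^2=x+1$, we have $w(\ell-1)=w(\ell+1)-w(\ell)+1$ for $\ell\ge2$, and (i) follows by induction.

Since $-1<1-\varphi<0$, we have
\[ w(2)<w(4)<\cdots<1<\cdots<w(3)<w(1). \]
This gives (ii). It also shows that the expression in (iii) is at least $2w(2)-w(3)=0$, and is at most $w(1)+w(3)-w(4)=2$ unless $a=b=1$. In that case it equals $2w(1)-w(3)=2$.
\end{proof}

As in~\cite{FR}, we describe a set by its gaps, and we regard $Q(P_n)$ as a directed graph with an edge $A\to B$ whenever $B$ arises from $A$ by adding one element.

\begin{definition}
The \emph{gaps} of $A\in Q(P_n)$ are the maximal runs of consecutive integers in $\{0,1,\ldots,n+1\}\setminus A$. The \emph{length} of a gap is its number of elements.
\end{definition}
A set of size $r$ has $r+1$ gaps, of total length $n+2-r$. An element can be added to the set precisely when it lies in a gap and is not an endpoint of that gap. Adding it splits the gap, of length $\ell$ say, into a left gap of length $a$ and a right gap of length $b$, where $a+b+1=\ell$. The gap yields one edge for each $a$ with $1\le a\le \ell-2$.

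\begin{definition}
The \emph{weight} of an edge $A\to B$ is $w(A,B)=w(a)$, where $a$ is the length of the gap of $B$ immediately to the left of the added element. We write $d_w^+(A)$ for the total weight of the edges leaving $A$, and $d_w^-(B)$ for the total weight of the edges entering $B$.
\end{definition}
All weights are positive, so $d_w^-(B)>0$ whenever $B\neq\emptyset$.

\subsection{Shadows}
The \emph{lower shadow} $\partial^-\mathcal F$ and the \emph{upper shadow} $\partial^+\mathcal F$ of a family $\mathcal F\subseteq Q(P_n)$ are its sets of in-neighbours and of out-neighbours respectively. The following form of double counting is folklore.

\begin{lemma}\label{lem:shadow}
Let $\mathcal F\subseteq Q(P_n)$ and $c>0$.
\begin{enumerate}[(i)]
\item If $d_w^->0$ on $\mathcal F$, and $d_w^+(A)\le c\,d_w^-(B)$ for every edge $A\to B$ with $B\in\mathcal F$, then $|\mathcal F|\le c\,|\partial^-\mathcal F|$.
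\item If $d_w^+>0$ on $\mathcal F$, and $d_w^-(B)\le c\,d_w^+(A)$ for every edge $A\to B$ with $A\in\mathcal F$, then $|\mathcal F|\le c\,|\partial^+\mathcal F|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), sum over the edges $A\to B$ with $B\in\mathcal F$ to get
\[ |\mathcal F|=\sum\frac{w(A,B)}{d_w^-(B)}\le c\sum\frac{w(A,B)}{d_w^+(A)}\le c\,|\partial^-\mathcal F|. \]
Reversing the edges gives (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Comparing degrees along an edge}
The weighted degrees still vary widely within a layer. However, Lemma~\ref{lem:shadow} only compares the degrees at the two ends of an edge, and their difference is almost determined by the layer.

\begin{lemma}\label{lem:degree}
Let $A\in Q^{(r)}(P_n)$. Then $d_w^+(A)\ge n-\kappa r$, and every edge $A\to B$ satisfies
\[ n-\kappa r-2\ \le\ d_w^+(A)-d_w^-(B)\ \le\ n-\kappa r+1. \]
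\end{lemma}
\begin{proof}
For $X\in Q(P_n)$, let $W(X)=\sum_i w(\ell_i)$, where $\ell_0,\ldots,\ell_{|X|}$ are the lengths of the gaps of $X$. Summing Lemma~\ref{lem:w}(i) over the gaps of $A$ gives
\begin{align*}
d_w^+(A)&=W(A)+(n+2-r)-(r+1)(1+\varphi)\\
&=n-\kappa r+W(A)-(\varphi-1).
\end{align*}
As $A$ has at least one gap, the first claim follows from Lemma~\ref{lem:w}(ii).

Every gap of $B$ except the last lies immediately to the left of exactly one element of $B$. Hence $d_w^-(B)=W(B)-w(z)$, where $z$ is the length of the last gap, and so
\[ d_w^+(A)-d_w^-(B)=n-\kappa r+\bigl[w(z)-(\varphi-1)\bigr]-\bigl[W(B)-W(A)\bigr]. \]
The first bracket lies in $[0,1]$ by Lemma~\ref{lem:w}(ii). The second equals $w(a)+w(b)-w(a+b+1)$, where $a$ and $b$ are the lengths of the two new gaps, so it lies in $[0,2]$ by Lemma~\ref{lem:w}(iii).
\end{proof}

\subsection{Pushing an antichain into two layers}
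Recall Sperner's observation that replacing the sets of largest size in an antichain by their lower shadow produces an antichain, in which the new sets are distinct from the retained ones. Indeed, a retained set is no larger than a new one, and if it were contained in a new set it would be properly contained in a removed set. In the same way, the sets of smallest size may be replaced by their upper shadow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\ge0$ be the integer determined by
\begin{equation}\label{eq:k}
\kappa(k-1)\le n-2<\kappa k,
\end{equation}
and let $\mathcal A$ be an antichain of maximum size.

Suppose the largest sets in $\mathcal A$ have size $r+1$ with $r\ge k+1$. Then $\kappa r>n-2+\kappa>n+1$, so Lemma~\ref{lem:degree} gives $d_w^+(A)\le d_w^-(B)$ on every edge $A\to B$ with $|A|=r$. By Lemma~\ref{lem:shadow}(i), replacing these sets by their lower shadow does not decrease $|\mathcal A|$. We repeat this until all sets have size at most $k+1$.

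Now suppose the smallest sets in $\mathcal A$ have size $r\le k-1$. Then $n-\kappa r\ge2$, so Lemma~\ref{lem:degree} shows that every $A\in Q^{(r)}(P_n)$ has $d_w^+(A)>0$, and that $d_w^-(B)\le d_w^+(A)$ on every edge $A\to B$. By Lemma~\ref{lem:shadow}(ii), replacing these sets by their upper shadow does not decrease $|\mathcal A|$. Repeating this, we reach an antichain of maximum size inside $Q^{(k)}(P_n)\cup Q^{(k+1)}(P_n)$.
\end{proof}

\section{Approximate and exact cases of Conjecture~\ref{conj}}\label{sec:cases}
Taking one more shadow costs very little, and sometimes nothing.

\begin{corollary}\label{cor:sharp}
For every $n\ge1$,
\[ s(P_n)\le\left(1+\frac{18}{n}\right)\max_r|Q^{(r)}(P_n)|. \]
Moreover, Conjecture~\ref{conj} holds for every $n$ such that the open interval $(n-2,n+1)$ contains no integer multiple of $\kappa$.
\end{corollary}
\begin{proof}
Take an antichain of maximum size in layers $k$ and $k+1$, with $k$ as in~\eqref{eq:k}, and call its parts in these layers $\mathcal A_k$ and $\mathcal A_{k+1}$. For every edge $A\to B$ with $|A|=k$, Lemma~\ref{lem:degree} and Lemma~\ref{lem:w}(ii) give
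\[ d_w^+(A)-d_w^-(B)\le n+1-\kappa k<3 \]
and
\[ d_w^-(B)\ge(\varphi-1)(k+1)>\frac{\varphi-1}{\kappa}\,n>\frac n6. \]
So Lemma~\ref{lem:shadow}(i) applies to $\mathcal A_{k+1}$ with $c=1+18/n$. If $(n-2,n+1)$ contains no multiple of $\kappa$, then $\kappa k\ge n+1$ and it applies with $c=1$. In either case, since $\mathcal A_k$ and $\partial^-\mathcal A_{k+1}$ are disjoint,
\[ s(P_n)\le|\mathcal A_k|+c\,|\partial^-\mathcal A_{k+1}|\le c\,|Q^{(k)}(P_n)|. \qedhere \]
\end{proof}

Each positive multiple of $\kappa$ excludes exactly three values of $n$, and these triples are disjoint because $\kappa>3$. The values that remain, $n=2,6,13,17,24,31,35,\ldots$, therefore have density $1-3/\kappa>1/6$.

\section{Theorem~\ref{thm:main} for cycles}\label{sec:cycles}
On a cycle there is no last gap, which makes the calculation slightly cleaner.

\begin{theorem}
For every $n\ge3$, some antichain of maximum size in $Q(C_n)$ is contained in two consecutive layers, and
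\[ s(C_n)\le\left(1+\frac{18}{n}\right)\max_r|Q^{(r)}(C_n)|. \]
If $(n-2,n)$ contains no integer multiple of $\kappa$, then $s(C_n)=\max_r|Q^{(r)}(C_n)|$.
\end{theorem}
\begin{proof}
The empty set lies in no antichain of maximum size, so we discard it. An independent set of size $r\ge1$ leaves $r$ gaps on the cycle, of total length $n-r$. Define weights as before, reading `left' as `anticlockwise'. Then $d_w^+(A)=W(A)+n-\kappa r$ when $|A|=r\ge1$, and $d_w^-(B)=W(B)$ when $|B|\ge2$. Thus Lemma~\ref{lem:degree} holds for $r\ge1$, with its upper bound improved to $n-\kappa r$.

Since $n\ge3$, the integer $k$ in~\eqref{eq:k} is positive, so the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:sharp} never produce the empty set and apply unchanged. The improved upper bound allows $c=1$ as soon as $\kappa k\ge n$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The choice of weights}
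For the degrees to cancel as they do in Lemma~\ref{lem:degree}, one wants
\[ \sum_{1\le j\le\ell-2}w(j)-w(\ell)=\ell-\gamma \]
for some constant $\gamma$, because the sum of the right-hand side over the gaps of a set depends only on its layer. This forces $1-w$ to satisfy the Fibonacci recurrence with initial values $2-\gamma$ and $3-\gamma$. The solution is bounded only for $\gamma=1+\varphi$, and it then gives our weights.

The error term in Lemma~\ref{lem:degree} leaves at most one pair of layers unresolved, and we have not proved Conjecture~\ref{conj} for all $n$. It would follow from a positive answer to the next question.
\begin{question}
With $k$ as in~\eqref{eq:k}, is there always a matching between $Q^{(k)}(P_n)$ and $Q^{(k+1)}(P_n)$, along inclusions, that covers the smaller of the two?
\end{question}

\subsection{Other graphs}
The estimates in~\cite{FR} extend to further graph sequences, including powers of cycles. We do not recover that extension, and in fact the two-layer conclusion can fail there.

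Let $n=7m$, and let $G$ join the vertices at distance at most $3$ on $C_n$. Counting sequences of gaps gives $|Q^{(r)}(G)|=\frac nr\binom{n-3r-1}{r-1}$ for $1\le r\le n/4$. Hence, for $0\le r\le n/4-1$,
\[ \frac{|Q^{(r+1)}(G)|}{|Q^{(r)}(G)|}=\frac{n-4r}{r+1}\prod_{i=1}^3\frac{n-4r-i}{n-3r-i}. \]
This ratio decreases with $r$, and for $r=m+O(1)$ it tends to $81/64>1$ as $m\to\infty$. So for large $m$, each layer with $r\le m+1$ has less than half the size of a largest layer. An antichain of maximum size lying in two consecutive layers would thus consist of sets with more than $m$ elements. But the multiples of $7$ form a maximal independent set of size $m$, which could be added to it, a contradiction.

In particular no layer attains $s(G)$. The conjecture in~\cite[Section~1.2]{FR} that a layer attains the width for every vertex-transitive graph is therefore false in that generality.

\end{document}
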